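\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cC}{\mathcal C}
\newcommand{\dif}{\mathrm d}
\newcommand{\nn}[1]{[\![#1]\!]}

\title{\textbf{Strong diffusion approximation of density dependent Markov chains with H\"older rates}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study density dependent Markov chains of size $N$ whose jump rates are positive and only $\beta$-H\"older continuous, so that the fluid equation may have many solutions. We prove that Kurtz's strong approximation by a diffusion persists for $\beta>1/3$, with an error $(\log N)^5/N$, when the rates of the chain are the cell averages of those of the diffusion. For $\beta=1/3$ the two processes can select different solutions of the fluid equation. When the rates are evaluated pointwise, the critical exponent is $1/2$.
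\end{abstract}

{\small\textbf{MSC 2020:} Primary: 60F17, 60J27; Secondary: 60H10, 60J35.}

\section{Introduction}

\subsection{Statement of the problem}

Let $\cJ\subset\Z^d\setminus\{0\}$ be a finite set of jumps, and let $\lambda_\ell:\R^d\to(0,\infty)$, $\ell\in\cJ$, be rate functions. Our aim is to compare the Markov chain $X^N$ on $N^{-1}\Z^d$ with transitions
\begin{equation}\label{chain}
x\longrightarrow x+\ell/N\quad\text{at rate }N\lambda^N_\ell(x),
\end{equation}
where $\lambda^N_\ell$ is a discretization of $\lambda_\ell$, with the diffusion
\begin{equation}\label{sde}
\dif Y^N_t=b(Y^N_t)\dif t+N^{-1/2}\sum_{\ell\in\cJ}\ell\sqrt{\lambda_\ell(Y^N_t)}\,\dif W^\ell_t,
\qquad b:=\sum_\ell\ell\lambda_\ell,\quad a:=\sum_\ell\ell\ell^*\lambda_\ell .
\end{equation}
Here the $W^\ell$ are independent Brownian motions. Such chains are the usual models for populations, epidemics and reaction networks. In the last setting, \eqref{sde} is called the chemical Langevin equation.

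For \emph{Lipschitz} rates, both processes converge to the solution of the fluid equation
\begin{equation}\label{ode}
\dot\theta_t=b(\theta_t).
\end{equation}
Kurtz \cite{Kurtz} (see also \cite[Chapter 11]{EK}) showed that they can moreover be coupled so that, with probability tending to one,
\begin{equation}\label{kurtz}
\sup_{t\le T}|X^N_t-Y^N_t|\le C_T\frac{\log N}{N}.
\end{equation}
His proof applies the Koml\'os--Major--Tusn\'ady theorem \cite{KMT} to the driving Poisson processes and concludes by Gronwall's lemma. The result has been extended to processes which reach the boundary of their state space \cite{BS}. Its Gaussian version has been extended to long times near a stable equilibrium \cite{Pro}. In these works the rates remain Lipschitz.

For H\"older rates Gronwall's lemma is not available, and the difficulty is a real one. For example, if $b(x)=\mathrm{sign}(x)|x|^\beta$, then \eqref{ode} has a continuum of solutions issued from $0$, and the noise decides which ones are observed. The general limit theorems for irregular rates say that limit points of $X^N$ solve \eqref{ode}, or the associated differential inclusion \cite{GG}, but they do not identify these limit points. For $Y^N$ this is the zero noise selection problem. It is understood for isolated singular points in dimension one \cite{BB} and for some structured drifts in higher dimension \cite{DMa}, while in general a zero noise limit need not exist \cite{GGS}. One is thus led to two questions. Does the chain select the same solutions as the diffusion? Does an estimate like \eqref{kurtz} survive? As far as we know, neither has been answered for any H\"older class below the Lipschitz one.

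We show that both answers are governed by the exponent $1/3$. Here is the heuristic reason. The noise dominates the oscillations of a $\beta$-H\"older drift up to the length $R/N$, where $R=N^{\beta/(1+\beta)}$. This corresponds to a window of $R^2$ jumps. Over one window the laws of the two processes differ by a relative amount $1/R$, because of the third cumulant of the jumps. There are $N/R^2$ windows per unit time, and squared Hellinger distances add up. The total is $N/R^4$, which vanishes exactly when $\beta>1/3$.

To make this rigorous we compare parametrix series, a method introduced for Markov chains by Konakov and Mammen \cite{KM}. It has been applied to H\"older coefficients \cite{KKM}, to the comparison of sampled paths \cite{KMW} and to couplings \cite{KKuM}. These papers consider a noise of order one, whereas here the noise is small compared with the drift. We therefore freeze the coefficients along a solution of \eqref{ode}. This technique is due to Delarue and Menozzi \cite{DM} for Lipschitz drifts and to Menozzi, Pesce and Zhang \cite{MPZ} for rough ones. The resulting density estimates are turned into a coupling by the dyadic scheme of \cite{KMT}, which we apply directly to the two nonlinear processes, with an isoperimetric inequality in place of the quantile transform.

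The precise statements are given in Section \ref{results}. Section \ref{density} compares the transition densities on one window, and Section \ref{coupling} constructs the coupling. The counterexamples are in Section \ref{optimal}. Some estimates on explicit kernels are postponed to Appendix \ref{app}.

\subsection{Assumptions and main results}\label{results}

Let $\beta\in(0,1)$ and $\kappa\ge1$. We use the following two conditions.
\begin{itemize}
\item[\textbf{(H$_\beta$)}] (Non degeneracy and regularity). The set $\cJ$ generates the group $\Z^d$, and for all $\ell\in\cJ$ and $x,y\in\R^d$,
\[
\kappa^{-1}\le\lambda_\ell(x)\le\kappa,\qquad|\lambda_\ell(x)-\lambda_\ell(y)|\le\kappa|x-y|^\beta .
\]
\item[\textbf{(D)}] (Discretization). The functions $\lambda^N_\ell:N^{-1}\Z^d\to[\kappa^{-1},\kappa]$ satisfy $|\lambda^N_\ell-\lambda_\ell|\le d\kappa N^{-\beta}$.
\end{itemize}
Under \textbf{(H$_\beta$)} the matrix $a$ is uniformly elliptic, and \eqref{sde} has a unique weak solution \cite{SV}. With $Q:=[-\frac12,\frac12)^d$, the two main examples for \textbf{(D)} are
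\[
\lambda^N_\ell(x)=\lambda_\ell(x)\quad\text{(\emph{pointwise rates})},\qquad
\lambda^N_\ell(x)=\int_Q\lambda_\ell(x+h/N)\dif h\quad\text{(\emph{averaged rates})}.
\]
The quality of a discretization is measured by
\[
\Delta_N:=\sup_{x\in N^{-1}\Z^d}\Big|\sum_\ell\ell\lambda^N_\ell(x)-\int_Qb(x+h/N)\dif h\Big| .
\]
This quantity is always $O(N^{-\beta})$, and it vanishes for averaged rates. We collect the parameters in $\Theta:=(d,\cJ,\beta,\kappa)$.

\begin{theorem}[Strong approximation]\label{main}
Assume \textbf{(H$_\beta$)} and \textbf{(D)}, and set
\[
\varepsilon_N:=(\log N)^{17}N^{-\frac{3\beta-1}{2(1+\beta)}}+(\log N)^3\sqrt N\,\Delta_N .
\]
There is a constant $C=C(\Theta)$ such that, for all $N\ge2$, $T\ge1$ and $x\in N^{-1}\Z^d$, the processes $X^N$ and $Y^N$ started from $x$ can be coupled so that
\begin{equation}\label{mainbound}
\P\Big(\sup_{t\le T}|X^N_t-Y^N_t|>C\frac{(\log N)^5}{N}\Big)\le C\sqrt T\,\varepsilon_N .
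\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
For fixed $T$, the probability in \eqref{mainbound} tends to zero
\begin{enumerate}
\item[(i)] for averaged rates, if $\beta>1/3$;
\item[(ii)] for pointwise rates, if $\beta>1/2$.
\end{enumerate}
In both cases the laws of $X^N$ and $Y^N$ have the same limit along any subsequence on which one of them converges.
\end{corollary}

Neither range can be enlarged, even to its endpoint.

\begin{theorem}[Optimality]\label{sharp}
In the following statements the rates do not depend on $N$, and all processes start from $0$.
\begin{enumerate}
\item[(i)] (Different fluid limits) There are rates on $\R^2$ satisfying \textbf{(H$_{1/3}$)}, a constant $c_0>0$ and a sequence $N_k\to\infty$ such that, for averaged as well as pointwise rates, the first coordinates at time $4$ satisfy
\[
\P\big(X^{N_k,1}_4\ge c_0\big)\ge\tfrac9{10},\qquad\P\big(Y^{N_k,1}_4>0\big)\le\tfrac12 .
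\]
\item[(ii)] (Different fluctuations) There are rates on $\R$ satisfying \textbf{(H$_{1/2}$)} and a sequence $N_k\to\infty$ such that, for pointwise rates,
\[
\sqrt{N_k}\,X^{N_k}_1\Rightarrow\mathcal N(0,2),\qquad\sqrt{N_k}\,Y^{N_k}_1\Rightarrow\mathcal N(1,2).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The exponent $1/2$ only reflects the fact that the chain does not see $\lambda_\ell$ between lattice points. Indeed, \emph{any} positive $\beta$-H\"older rates on $N^{-1}\Z^d$ are the cell averages of suitable functions on $\R^d$. To construct them, take the multilinear interpolation and add in each cell a smooth bump of height $O(N^{-\beta})$. For large $N$ these functions satisfy \textbf{(H$_\beta$)} with a constant independent of $N$. Since \eqref{mainbound} is uniform over this class, every such chain with $\beta>1/3$ is strongly approximated by a diffusion.
\end{remark}

\begin{remark}
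Consider two chains with averaged rates, with different jump sets but the same $b$ and $a$. If $\beta>1/3$, both are close to $Y^N$, hence to each other. If $\beta=1/3$, they may select different solutions of \eqref{ode}, as the chain of Theorem \ref{sharp}(i) and its mirror image do.
\end{remark}

\begin{remark}
For averaged rates, \eqref{mainbound} remains informative up to the time $N^{(3\beta-1)/(1+\beta)}$, apart from logarithms, and no stability of \eqref{ode} is needed. This horizon is optimal, see Remark \ref{horizon}. We do not claim that the powers of $\log N$ are optimal, and we do not treat rates which vanish.
\end{remark}

\subsection{Notations}
The letters $C,c$ denote positive constants which depend only on $\Theta$ and may vary. We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ if also $B\lesssim A$. For $y\in\R^d$, $[y]$ is the point of $\Z^d$ such that $y\in[y]+Q$, and the sets $[y]+Q$ are called cells. The identity matrix is $\mathbb I$, and $g_\Sigma$ is the centered Gaussian density with covariance $\Sigma$. For a function of $(x,y)$, the increments by a vector $h$ in each variable are denoted by $D^x_h$ and $D^y_h$.

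\section{Density estimates on one window}\label{density}

To prove Theorem \ref{main} we may assume that $\beta>1/3$, that $N$ exceeds a constant depending on $\Theta$, and that $\sqrt T\varepsilon_N\le1$. Otherwise \eqref{mainbound} is trivial. In particular $T\le N$.

In this section and the next one we use microscopic units:
\[
X_t:=NX^N_{t/N},\qquad Y_t:=NY^N_{t/N}.
\]
We keep the names $\lambda_\ell,\lambda^N_\ell,b,a$ for the coefficients evaluated at $\cdot/N$. Thus $X$ lives on $\Z^d$ and has rates $\lambda^N_\ell$, $Y$ has generator $b\cdot\nabla+\frac12a:\nabla^2$, and the H\"older constants of $\lambda_\ell,b,a$ are $O(N^{-\beta})$. Set
\[
L:=\log N,\qquad R:=\min\big(N^{\beta/(1+\beta)}L^{-7},\Delta_N^{-1/2}\big),\qquad\eta:=N^{-\beta}(RL)^\beta .
\]
Then $R$ is at least a positive power of $N$, and
\begin{equation}\label{scales}
R^2\le N,\qquad N^{-\beta}\le\eta,\qquad\eta R\le L^{-6},\qquad\Delta_N\le R^{-2}.
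\end{equation}

\subsection{Freezing along a Peano trajectory}\label{freeze}

For each $x_0\in\Z^d$ we choose, once and for all, a solution of $\dot\theta=b(\theta)$, $\theta_0=x_0$. We work on the window $J:=[0,R^2]$. Let $\bar\lambda_\ell(t),\bar b(t),\bar a(t)$ be the values of $\lambda_\ell,b,a$ at $\theta_t$, and put
\[
m_{s,t}:=\int_s^t\bar b(u)\dif u=\theta_t-\theta_s,\qquad\cC_{s,t}:=\int_s^t\bar a(u)\dif u\asymp(t-s)\mathbb I .
\]
For an interval $I=[s,t]$ we also write $m_I$ and $\cC_I$.

Fix a Lipschitz function $\chi_0:\R^d\to[0,1]$ which equals $1$ on the unit ball and $0$ outside the ball of radius $2$. With $\chi(t,y):=\chi_0((y-\theta_t)/(RL))$, define
\[
\delta\lambda_\ell:=\chi\,(\lambda^N_\ell-\bar\lambda_\ell),\qquad\delta b:=\chi\,(b-\bar b),\qquad\delta a:=\chi\,(a-\bar a),
\]
the first of these on $\Z^d$. Our assumptions give
\begin{equation}\label{small}
|\delta\lambda_\ell|+|\delta b|+|\delta a|\lesssim\eta,\qquad|\delta a(t,y)-\delta a(t,y')|\lesssim N^{-\beta}|y-y'|^\beta .
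\end{equation}
Let $\delta b^\sharp(t,x):=\int_Q\delta b(t,x+h)\dif h$. Since $\chi$ varies by $O(1/(RL))$ on a cell,
\begin{equation}\label{defect}
\Big|\sum_\ell\ell\,\delta\lambda_\ell(t,x)-\delta b^\sharp(t,x)\Big|\lesssim\Delta_N+\frac\eta{RL}\lesssim R^{-2},\qquad x\in\Z^d .
\end{equation}

The \emph{localized chain} $\tilde X$ has rates $\bar\lambda_\ell+\delta\lambda_\ell$. The \emph{localized diffusion} $\tilde Y$ has drift $\bar b+\delta b$ and covariance $\bar a+\delta a$. These coefficients are convex combinations of the original and the frozen ones, so they are bounded and non degenerate. They coincide with the original ones in the tube $|y-\theta_t|\le RL$.

\begin{lemma}\label{conc}
Let $Z$ be $\tilde X$ or $\tilde Y$, and let $[s,t]\subset J$ have length $r^2$ with $r\ge L$. Then, whatever the value of $Z_s$,
\[
\P\Big(\sup_{u\in[s,t]}|Z_u-Z_s-m_{s,u}|>\tfrac12Lr\ \Big|\ Z_s\Big)\lesssim e^{-cL^2}.
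\]
\end{lemma}
\begin{proof}
By \eqref{small} and \eqref{scales}, the drift part of $Z_u-Z_s-m_{s,u}$ is $O(\eta r^2)=O(r)$. The martingale part has bounded jumps and predictable bracket $O(r^2)$. Bernstein's inequality for martingales gives the result.
\end{proof}

\subsection{The Duhamel representations}

Kernels are functions of $(s,x,t,y)$, with $s<t$ in $J$ and $x,y\in\R^d$. We abbreviate $z:=y-x-m_{s,t}$ and set
\[
(K\otimes K')(s,x,t,y):=\int_s^t\!\!\int_{\R^d}K(s,x,u,\xi)K'(u,\xi,t,y)\,\dif\xi\,\dif u .
\]
Let $q$ be the transition density of $\tilde Y$, and let $p(s,x,t,y):=\P(\tilde X_t=[y]\mid\tilde X_s=[x])$. Let $\pi_{s,t}$ be the law of $\sum_\ell\ell P_\ell$, where the $P_\ell$ are independent Poisson variables with means $\int_s^t\bar\lambda_\ell$. The frozen kernels are
\begin{gather*}
G:=g_{\cC_{s,t}}(z),\qquad\Pi:=\pi_{s,t}([y]-[x]),\\
\tilde G:=g_{\cC^y_{s,t}}(z),\qquad\text{where}\quad\cC^y_{s,t}:=\cC_{s,t}+\int_s^t\delta a(u,y-m_{u,t})\dif u ,
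\end{gather*}
and the parametrix kernels are
\begin{gather*}
H^X:=\sum_\ell\delta\lambda_\ell(s,[x])\,D^x_\ell\Pi,\qquad H^Y:=\delta b(s,x)\cdot\nabla_x\tilde G+S,\\
S:=\tfrac12\big(\delta a(s,x)-\delta a(s,y-m_{s,t})\big):\nabla_x^2\tilde G .
\end{gather*}
The kernels $H^X$ and $H^Y$ are obtained by applying $\partial_s$ plus the generator of $\tilde X$, respectively $\tilde Y$, to $\Pi$, respectively $\tilde G$. Hence
\begin{equation}\label{duhamel}
p=\Pi+p\otimes H^X,\qquad q=\tilde G+q\otimes H^Y .
\end{equation}
The first identity is Dynkin's formula. For the second, take $\varphi$ continuous with compact support and apply It\^o's formula to $u\mapsto\int\tilde G(u,\tilde Y_u,t,y)\varphi(y)\dif y$, which tends to $\varphi(\tilde Y_t)$ as $u\uparrow t$. The singularity of $H^Y$ at $u=t$ is integrable by Lemma \ref{sizes} below. This is Levi's classical method \cite{Fri}, written in the frame which moves with $\theta$.

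We will compare both expansions with a third one, built on the kernels
\[
\Gamma:=g_{\cC_{s,t}+\mathbb I}([y]-[x]-m_{s,t}),\qquad\Gamma':=-(\nabla g_{\cC_{s,t}+\mathbb I})([y]-[x]-m_{s,t}).
\]
These are Gaussian, like $\tilde G$, and constant on cells, like $\Pi$.

\subsection{Control of the iterated kernels}

Fix an interval $I=[\sigma,\tau]\subset J$ of length $r^2$ with $r\ge L^4$, and a vector $\zeta$ with $|\zeta|\lesssim L/r$. We need relative errors in the Gaussian tails, so we use Cram\'er's tilt
\[
K^\zeta:=\exp\big(\zeta\cdot z-\tfrac12\zeta\cdot\cC_{s,t}\zeta\big)K .
\]
Since $m$ and $\cC$ are additive in time, $(K\otimes K')^\zeta=K^\zeta\otimes K'^\zeta$. We say that $K$ has \emph{size} $\alpha$ if, for all $s<t$ in $I$ and with $u=t-s$,
\[
\sup_x\int|K^\zeta|\dif y\le\alpha(u),\qquad\sup_y\int|K^\zeta|\dif x\le\alpha(u),\qquad\sup_{x,y}|K^\zeta|\le u^{-d/2}\alpha(u).
\]
Let $\nn K$ be the infimum of $\int_0^{r^2}\alpha(u)\dif u+\sup_{u\le r^2}u\alpha(u)$ over all such $\alpha$.

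\begin{lemma}[Convolutions]\label{conv}
For any kernels $K_0,\dots,K_k$,
\[
\big|(K_0\otimes\dots\otimes K_k)^\zeta(\sigma,x,\tau,y)\big|\le(k+1)^{d/2+2}\,r^{-d-2}\prod_{i=0}^k\nn{K_i}.
\]
\end{lemma}
\begin{proof}
One of the $k+1$ time gaps, say the $i$-th, is at least $r^2/(k+1)$. There we use the pointwise bound $|K_i^\zeta|\le\nn{K_i}((k+1)/r^2)^{d/2+1}$. We integrate the kernels to the left of $K_i$ in their final space variable, and those to the right in their initial space variable. We then integrate each of the other $k$ gaps over $(0,r^2]$ and sum over $i$.
\end{proof}

The next lemma only involves explicit kernels. It is proved in Appendix \ref{app}.

\begin{lemma}[Frozen kernels]\label{sizes}
Let $\ell\in\cJ$, and let $h\in\Z^d$ with $|h|=1$. Up to a factor $C$, the following kernels have the indicated sizes:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{lll}
\mathrm{(a)}&\Gamma,\ \Pi,\ \tilde G&1\\
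\mathrm{(b)}&\Gamma',\ D^x_h\Gamma&L(1+u)^{-1/2}\\
\mathrm{(c)}&D^y_h\Gamma'&L^2(1+u)^{-1}\\
\mathrm{(d)}&\Pi-\Gamma,\ \tilde G-\Gamma,\ G-\Gamma\qquad&L^3(1+u)^{-1/2}\\
\mathrm{(e)}&D^x_\ell\Pi-\ell\cdot\Gamma'&L^4(1+u)^{-1}\\
\mathrm{(f)}&\nabla_x\tilde G-\Gamma'&L^3u^{-1/2}(1+u)^{-1/2}\\
\mathrm{(g)}&S&\eta L^3u^{-1}(1\wedge u^{\beta/2}).
\end{array}
\]
\end{lemma}

\subsection{Derivation of the local limit theorem}

We write $p_I(x,y):=p(\sigma,x,\tau,y)$, and similarly $q_I$ and $G_I$.

\begin{proposition}[Local limit theorem]\label{llt}
Let $I\subset J$ have length $r^2$ with $r\ge L^4$. Let $\Omega_I:=\{(x,y):|y-x-m_I|\le K_1Lr\}$, where $K_1\ge1$ is any constant depending only on $\Theta$. There is a function $w_I$ such that, on $\Omega_I$ and for a suitable version of $q_I$,
\begin{gather}
\Big|\frac{p_I}{G_I}-1-w_I\Big|+\Big|\frac{q_I}{G_I}-1-w_I\Big|\lesssim\frac{L^3}r,\qquad|w_I|\lesssim\eta Lr\le L^{-5},\label{llt1}\\
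|w_I(x,y)-w_I(x',y')|\lesssim\eta L^3\big(1+|x-x'|+|y-y'|\big).\label{llt2}
\end{gather}
\end{proposition}

\begin{proof}
(i) (\textbf{A common expansion}) Put $H:=\delta b(s,x)\cdot\Gamma'$ and $H^\sharp:=\delta b^\sharp(s,[x])\cdot\Gamma'$. In $\Gamma\otimes H^{\otimes k}$, each intermediate space variable appears in one factor $\delta b$ and otherwise only in functions which are constant on cells. We may therefore replace $\delta b$ by its cell average, and
\begin{equation}\label{model}
M:=\sum_{k\ge0}\Gamma\otimes H^{\otimes k}=\sum_{k\ge0}\Gamma\otimes(H^\sharp)^{\otimes k}.
\end{equation}
We have
\begin{align*}
H^Y-H&=\delta b\cdot(\nabla_x\tilde G-\Gamma')+S,\\
H^X-H^\sharp&=\sum_\ell\delta\lambda_\ell\,(D^x_\ell\Pi-\ell\cdot\Gamma')+\Big(\sum_\ell\ell\,\delta\lambda_\ell-\delta b^\sharp\Big)\cdot\Gamma' .
\end{align*}
Since $\log r\le L$, Lemma \ref{sizes} and \eqref{scales}--\eqref{defect} give
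\begin{gather*}
\nn\Gamma+\nn\Pi+\nn{\tilde G}\lesssim r^2,\qquad\nn{\Pi-\Gamma}+\nn{\tilde G-\Gamma}\lesssim L^3r,\qquad\nn H+\nn{H^\sharp}\lesssim\eta Lr,\\
\nn{H^Y-H}\lesssim\eta L^4\le\frac1r,\qquad\nn{H^X-H^\sharp}\lesssim\eta L^5+R^{-2}Lr\lesssim\frac Lr .
\end{gather*}
In particular $\nn H$, $\nn{H^\sharp}$, $\nn{H^X}$ and $\nn{H^Y}$ are at most $1/2$.

With $\zeta=0$, this shows that $p\otimes(H^X)^{\otimes k}$ and $q\otimes(H^Y)^{\otimes k}$ have norm at most $2^{-k}$ in $L^1(\dif y)$. Iterating \eqref{duhamel}, we obtain
\[
p=\sum_{k\ge0}\Pi\otimes(H^X)^{\otimes k},\qquad q=\sum_{k\ge0}\tilde G\otimes(H^Y)^{\otimes k}.
\]
The second series is our version of $q$. We compare the first series with the last expression in \eqref{model}, and the second with the middle one, replacing one factor at a time. By Lemma \ref{conv}, at $(\sigma,x,\tau,y)$,
\[
|(p-M)^\zeta|+|(q-M)^\zeta|\lesssim r^{-d-2}\sum_{k\ge0}(k+1)^{d/2+2}2^{-k}\Big(L^3r+kr^2\frac Lr\Big)\lesssim r^{-d}\frac{L^3}r .
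\]
In the same way $|(M-\Gamma)^\zeta|\lesssim r^{-d}\eta Lr$. By Lemma \ref{sizes}(d), $|(\Gamma-G)^\zeta|\lesssim r^{-d}L^3/r$.

(ii) (\textbf{Choice of the tilt}) Given $(x,y)\in\Omega_I$, take $\zeta=\cC_I^{-1}(y-x-m_I)$, so that $|\zeta|\lesssim L/r$. Then $G^\zeta(\sigma,x,\tau,y)=g_{\cC_I}(0)\asymp r^{-d}$. Dividing the previous bounds by this quantity gives \eqref{llt1} with $w_I:=(M-\Gamma)/G$.

(iii) (\textbf{Regularity}) The kernel $M-\Gamma=\sum_{k\ge1}\Gamma\otimes H^{\otimes k}$ is constant on cells. A unit increment in $x$ acts only on the first factor, and $\nn{D^x_h\Gamma}\lesssim Lr$. A unit increment in $y$ acts only on the last factor, and $\nn{D^y_hH}\lesssim\eta L^3$. By Lemma \ref{conv}, with the same choice of tilt,
\[
|D^x_h(M-\Gamma)|+|D^y_h(M-\Gamma)|\lesssim\eta L^3G_I
\]
at every point within bounded distance of $\Omega_I$. At such points we also have $|\nabla\log G_I|\lesssim L/r$. Together with $|w_I|\lesssim\eta Lr$, this proves \eqref{llt2} for two points at distance at most one. The general case follows because $\Omega_I$ is convex.
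\end{proof}

\section{Proof of the main theorem}\label{coupling}

\subsection{From relative errors to displacements}

We use two classical results. The first is the isoperimetric inequality of Lov\'asz and Simonovits \cite[Theorem 2.6]{LS}. Let $\gamma$ be a probability measure with a log-concave density on a convex body of diameter $D_0$. If the body is partitioned into Borel sets $A,B,B'$ with $\mathrm{dist}(A,B)\ge\rho$, then
\[
\gamma(B')\ge\frac\rho{D_0}\min\big(\gamma(A),\gamma(B)\big).
\]
The second is Strassen's theorem \cite{Str}. Two probability measures $\nu,\mu$ on a compact metric space can be coupled at distance at most $\rho$ if $\nu(A)\le\mu(A^\rho)$ for every closed set $A$, where $A^\rho$ is the closed $\rho$-neighborhood of $A$.

\begin{lemma}\label{iso}
Let $\gamma$ be as above, and let $\mu,\nu$ be probability measures such that $\frac12\le\dif\mu/\dif\gamma\le2$ and $|\dif\nu/\dif\mu-1|\le\delta$, where $0<\delta\le\frac12$. Then $\nu$ and $\mu$ can be coupled at distance at most $8\delta D_0$.
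\end{lemma}
\begin{proof}
Let $\rho=8\delta D_0$ and let $A$ be closed. Set $B'=A^\rho\setminus A$, and let $B$ be the complement of $A^\rho$. Then $\min(\mu(A),\mu(B))\le4(D_0/\rho)\mu(B')$. Hence
\[
\nu(A)-\mu(A)\le\delta\min\big(\mu(A),\mu(A^c)\big)\le\delta\Big(\frac{4D_0}\rho+1\Big)\mu(B')\le\mu(B').
\]
This is Strassen's condition.
\end{proof}

\subsection{Coupling of the endpoints of the windows}\label{ends}

Let $n:=\lceil NT/R^2\rceil\le2NT/R^2$. We extend $\tilde X$ and $\tilde Y$ to $[0,nR^2]$ as follows. At each time $kR^2$, each process restarts the construction of Section \ref{freeze}, with $x_0$ the center of the cell which it occupies.

By Lemma \ref{conc}, each process remains in its tubes except with probability $O(ne^{-cL^2})$. Inside the tubes it has the original generator, and the martingale problems are well posed. So the laws of $\tilde X$ and $\tilde Y$ are within $O(ne^{-cL^2})$, in total variation, of those of $X$ and $Y$. It is therefore enough to couple $\tilde X$ with $\tilde Y$.

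Let $j_*\lesssim L$ be the largest integer such that $2^{-j_*}R^2\ge L^8$. By a \emph{dyadic interval} we mean one obtained from a window by $j\le j_*$ bisections. At each endpoint $t>0$ of such an interval we set $V_t:=\tilde X_t+U_t$, where the $U_t$ are uniform on $Q$ and independent of everything else. We also set $V_0:=\tilde X_0$. Since $[V_t]=\tilde X_t$, inside a given window $V$ is a Markov chain with transition densities $p_I$.

The sequences $(V_{kR^2})_{k\le n}$ and $(\tilde Y_{kR^2})_{k\le n}$ are Markov chains with the same starting point. Their transition densities from $x$ are $p_J(x,\cdot)$ and $q_J(x,\cdot)$, both constructed with $x_0=[x]$. Using \eqref{llt1} on $\Omega_J$ and Lemma \ref{conc} outside it, we get
\[
\int\big(\sqrt{p_J(x,y)}-\sqrt{q_J(x,y)}\big)^2\dif y\lesssim L^6R^{-2}\qquad\text{for every }x .
\]
The Hellinger affinity $\mathcal A$ of the laws of the two sequences is thus at least $(1-CL^6R^{-2})^n$. Their distance in total variation is at most $\sqrt{1-\mathcal A^2}$. We can therefore couple them so that
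\begin{equation}\label{skeleton}
\P\big(V_{kR^2}\ne\tilde Y_{kR^2}\text{ for some }k\le n\big)\lesssim\frac{L^3\sqrt n}R\lesssim L^3\sqrt{NT}\,R^{-2}\le\sqrt T\varepsilon_N .
\end{equation}

\subsection{Dyadic refinement}

We now add the midpoints, one generation at a time. Conditionally on everything already constructed, different intervals are treated independently. In each interval, the midpoint of each process is drawn from its conditional law given its own previous values. Both marginals are then correct, whichever coupling of these two conditional laws we choose.

Let $I=[\sigma,\tau]$ be a dyadic interval of generation $j<j_*$, with length $r^2$ and halves $I_1,I_2$. Write $(x,y)=(V_\sigma,V_\tau)$ and $(x',y')=(\tilde Y_\sigma,\tilde Y_\tau)$. Suppose that the two sequences in \eqref{skeleton} agree, so that the frozen coefficients are the same for both processes. Suppose also that $|y-x-m_I|\le Lr$ and $|y'-x'-m_I|\le Lr$. In all other cases we draw the two midpoints independently.

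The Gaussian bridge formula reads
\[
G_{I_1}(x,\xi)G_{I_2}(\xi,y)=G_I(x,y)\,g_{\Sigma_I}\big(\xi-\Phi_I(x,y)\big),\qquad\Phi_I(x,y):=x+m_{I_1}+\cC_{I_1}\cC_I^{-1}(y-x-m_I),
\]
where $\Sigma_I$ does not depend on $x$ or $y$. Let $K_0$ be a constant which bounds $1+|\cC_{I_1}\cC_I^{-1}|$. Let $D$ be the centered ball of radius $K_0Lr$, and let $\gamma$ be the law $g_{\Sigma_I}$ conditioned on $D$.

We center the midpoint of $V$ by subtracting $\Phi_I(x,y)$, and that of $\tilde Y$ by subtracting $\Phi_I(x',y')$. Let $\nu$ and $\mu$ be the laws of the centered midpoints, conditioned on $D$. For $\xi\in D$ and $\Phi=\Phi_I(x,y)$, we have $(x,\Phi+\xi)\in\Omega_{I_1}$ and $(\Phi+\xi,y)\in\Omega_{I_2}$, provided $K_1$ is large enough. By \eqref{llt1}, the density $\dif\nu/\dif\gamma$ at $\xi$ is proportional to
\[
\big(1+w_{I_1}(x,\Phi+\xi)+O(L^3/r)\big)\big(1+w_{I_2}(\Phi+\xi,y)+O(L^3/r)\big).
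\]
The same formula holds for $\mu$, with $x',y'$ in place of $x,y$. Both densities are therefore $1+O(1/L)$. Moreover, by \eqref{llt2},
\[
\Big|\frac{\dif\nu}{\dif\mu}-1\Big|\lesssim\frac{L^3}r+\eta L^3\big(1+|x-x'|+|y-y'|\big).
\]
By Lemma \ref{iso} and \eqref{scales}, $\nu$ and $\mu$ can be coupled so that the difference $\xi_I$ of the two variables satisfies
\begin{equation}\label{step}
|\xi_I|\lesssim L^4+L^{-2}\big(|x-x'|+|y-y'|\big).
\end{equation}
By a standard selection theorem, this coupling can be chosen measurably in $(x,y,x',y')$.

To define the midpoints, we first draw the two centered variables independently. If both fall in $D$, we replace them by a sample of the coupling above. This does not change their laws. Once the last generation has been constructed, we complete each path according to its own conditional law.

\subsection{Proof of Theorem \ref{main}}

Let $\mathcal G$ be the event that the two sequences in \eqref{skeleton} agree and that, for $Z=\tilde X$ and $Z=\tilde Y$ and every dyadic interval $I=[\sigma,\tau]$,
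\begin{equation}\label{good}
\sup_{u\in I}|Z_u-Z_\sigma-m_{\sigma,u}|\le\tfrac12L|I|^{1/2}.
\end{equation}
There are $O(N^2)$ dyadic intervals. By \eqref{skeleton} and Lemma \ref{conc},
\[
\P(\mathcal G^c)\lesssim\sqrt T\varepsilon_N+N^2e^{-cL^2}\lesssim\sqrt T\varepsilon_N .
\]
On $\mathcal G$, all centered midpoints lie in their balls $D$, by the choice of $K_0$. Hence \eqref{step} holds at every step.

We work on $\mathcal G$ and put $e:=V-\tilde Y$ at dyadic times. On each interval $I=[\sigma,\tau]$ of generation $j$, define
\[
e_j(u):=e(\sigma)+\cC_{\sigma,u}\cC_I^{-1}\big(e(\tau)-e(\sigma)\big).
\]
Then $e_0=0$. By the definition of $\Phi_I$, the value of $e$ at the midpoint of $I$ is the value of $e_j$ there plus $\xi_I$. Since $\cC$ is additive, it follows that
\[
e_{j+1}(u)-e_j(u)=\begin{cases}\cC_{\sigma,u}\cC_{I_1}^{-1}\xi_I,&u\in I_1,\\[2pt]\cC_{u,\tau}\cC_{I_2}^{-1}\xi_I,&u\in I_2.\end{cases}
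\]
These matrices are bounded by ellipticity, so \eqref{step} yields
\[
\|e_{j+1}\|_\infty\le(1+CL^{-2})\|e_j\|_\infty+CL^4 .
\]
As $j_*\lesssim L$, we obtain $\|e_{j_*}\|_\infty\lesssim L^5$. The intervals of the last generation have length at most $2L^8$. By \eqref{good}, $\tilde X-\tilde Y$ oscillates by $O(L^5)$ on each of them. Therefore $\sup_{t\le NT}|\tilde X_t-\tilde Y_t|\lesssim L^5$ on $\mathcal G$.

We glue this coupling with maximal couplings of $X$ with $\tilde X$ and of $Y$ with $\tilde Y$, and return to the original units. This gives \eqref{mainbound}. Corollary \ref{cor} follows, because $\Delta_N=0$ in case (i) and $\Delta_N\lesssim N^{-\beta}$ in case (ii).\hfill$\square$

\section{Optimality of the exponents}\label{optimal}

We return to macroscopic units. Both examples place a different periodic drift in each of a sequence of annuli which shrink to the origin.

Take $N_1\ge64$, $N_{k+1}:=N_k^4$ and $\rho_k:=N_k^{-1/3}$, so that $2\rho_{k+1}\le1/(2N_k)$. Let $\chi_1(x):=\min(1,(2-|x|)_+)$. Given functions $s_k:\R\to\R$ with $s_k(0)=0$ and $\beta$-H\"older seminorm at most $A_0$, define
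\begin{equation}\label{glue}
\varphi(x):=\sum_{k\ge1}s_k(x)\big(\chi_1(x/\rho_k)-\chi_1(x/\rho_{k+1})\big).
\end{equation}
Since $|s_k(x)|\le A_0|x|^\beta$, each term has H\"older seminorm $O(A_0)$. At most two terms are nonzero at any point. Thus $\varphi(0)=0$, and the seminorm of $\varphi$ is at most $C_0A_0$ for an absolute constant $C_0$. Moreover $\|\varphi\|_\infty\le\sup_k\|s_k\|_\infty$, and
\begin{equation}\label{zone}
\varphi(x)=s_k(x)\qquad\text{for }2\rho_{k+1}\le|x|\le\rho_k .
\end{equation}

\subsection{Proof of Theorem \ref{sharp}(i)}

\paragraph{The rates.} Let $A:=60$ and $c_*:=\pi/\int_0^{2\pi}e^{-\cos s}\dif s$. Fix $\omega>0$ such that $c_*\omega^{-2}\ge12A$, and put
\[
R_k:=\omega N_k^{1/4},\qquad s_k(x):=4R_k^{-1}\sin(N_kx/R_k).
\]
The $\frac13$-H\"older seminorm of $s_k$ is at most $A_0:=8\omega^{-4/3}$. Choose $N_1$ so large that $R_1\ge16$, and let $\varphi$ be given by \eqref{glue}. Set
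\[
B(x):=\mathrm{sign}(x)\min\big(2C_0A_0|x|^{1/3},\tfrac12\big),\qquad\psi(x):=\min\big(1,(x-1)_+\big).
\]
The functions $\varphi$ and $B$ are odd, and $|\varphi|\le|B|/2$. With $e_1,e_2$ the canonical basis and $f(x):=\varphi(x_1)+\psi(x_2)B(x_1)$, we take $\cJ=\{e_1,-e_1,2e_1,e_2\}$ and
\[
\lambda_{e_1}=1+f/2,\qquad\lambda_{-e_1}=3-f/2,\qquad\lambda_{2e_1}=\lambda_{e_2}=1 .
\]
These rates satisfy \textbf{(H$_{1/3}$)}, with $b=(f,1)$ and $a=\mathrm{diag}(8,1)$. The second coordinate is a clock which switches on the unstable drift $B$.

Since $f$ is odd in $x_1$ and $a$ is constant, weak uniqueness shows that $Y^{N,1}_4$ has a symmetric law. It remains to study the chain. We write $N=N_k$ and $R=R_k$, and denote by $f^N$ the discretization of $f$.

\paragraph{A corrector.} The generator of the chain, divided by $N$, acts on smooth functions $F$ of $n=Nx_1$ by
\[
\mathcal LF=f^N\,\frac{F(n+1)-F(n-1)}2+F(n+1)+3F(n-1)+F(n+2)-5F(n).
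\]
By Taylor's formula, the part which does not contain $f^N$ equals $4F''+F'''+O(\|F''''\|_\infty)$.

For $|x_1|\le\rho_k/2$, the contribution of $\varphi$ to $f^N$ is $4R^{-1}\sin(n/R)+O(R^{-3})$, for both discretizations. This follows from \eqref{zone} if $n\ne0$, and from oddness if $n=0$.

As in periodic homogenization, we take $F(n):=RF_0(n/R)+F_1(n/R)$ with $F_0(0)=F_1(0)=0$. Here $F_0'(s)=e^{\cos s}$, and $F_1'$ is a $2\pi$-periodic solution of
\[
4F_1''+4\sin s\;F_1'=c_*-F_0''' .
\]
This equation can be written $4(e^{-\cos s}F_1')'=c_*e^{-\cos s}+\cos s-\sin^2s$. The right-hand side has mean zero by the definition of $c_*$, so a periodic solution exists. For large $k$ we have $\frac13\le F'\le3$. Since $4F_0''+4\sin s\,F_0'=0$, the terms of order $R^{-1}$ cancel, and
\begin{equation}\label{corrector}
\mathcal LF=c_*R^{-2}+O(R^{-3})+\mathcal E\qquad\text{for }|x_1|\le\rho_k/2 .
\end{equation}
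The term $\mathcal E$ is the contribution of $\psi B$. It vanishes when $x_2\le3/4$, and it is nonnegative when $x_1\ge0$.

\paragraph{The chain moves to the right.} Let $\Xi_t:=N^{-1/2}F(NX^{N,1}_t)$. Its drift is $N^{1/2}\mathcal LF$, and $N^{1/2}R^{-2}=\omega^{-2}$. The martingale parts of $\Xi$ and of $\sqrt NX^{N,1}$ have predictable brackets at most $72t$ and $8t$. Consider the event on which both martingales are bounded by $A$ on $[0,4]$ and $\sup_{t\le4}|X^{N,2}_t-t|\le1/4$. By Doob's inequality its probability is at least $1-320/A^2-o(1)$, which exceeds $9/10$ for large $k$. We argue on this event.

On $[0,\frac12]$ we have $\mathcal E=0$. As long as $|X^{N,1}|\le\rho_k/2$, \eqref{corrector} shows that $\Xi$ is bounded, so that $X^{N,1}=O(N^{-1/2})=o(\rho_k)$. The chain therefore does not leave this region before time $\frac12$, and
\[
\Xi_{1/2}\ge\tfrac13c_*\omega^{-2}-A\ge3A .
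\]

We claim that $\Xi\ge A$ on $[\frac12,4]$. Otherwise, let $t_1$ be the first time after $\frac12$ at which $\Xi<A$. Let $t_0$ be the last time in $(\frac12,t_1)$ at which $X^{N,1}$ enters $(0,\rho_k/2]$ from above, or $t_0=\frac12$ if there is no such time. In either case $\Xi_{t_0}\ge3A$, since $\sqrt N\rho_k\to\infty$. By \eqref{corrector}, the drift of $\Xi$ is nonnegative on $[t_0,t_1)$. Hence $\Xi_{t_1}\ge3A-2A$, a contradiction. In particular
\begin{equation}\label{positive}
X^{N,1}_t\ge\tfrac13AN^{-1/2},\qquad t\in[\tfrac12,4].
\end{equation}

For $t\in[\frac52,4]$, the function $\psi$ equals $1$ on the cell occupied by the chain. From $|\varphi|\le|B|/2$ we get $f^N(X^N_t)\ge B(X^{N,1}_t)/4$. Put $y(t):=\int_{5/2}^tf^N(X^N_s)\dif s$. The martingale bound and \eqref{positive} give
\[
y(t)\le X^{N,1}_t+2AN^{-1/2}\le7X^{N,1}_t .
\]
Thus $y'\ge B(y/7)/4$, and $y>0$ on $(\frac52,4]$. It follows that
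\[
\int_0^{y(4)}\frac{4\,\dif v}{B(v/7)}\ge\frac32 .
\]
Since $1/B$ is integrable at $0$, we get $y(4)\ge7c_0$ for some $c_0>0$ independent of $k$. Hence $X^{N,1}_4\ge c_0$. Discarding the first terms of the sequence completes the proof.\hfill$\square$

\begin{remark}\label{horizon}
The same corrector shows that the time horizon in Theorem \ref{main} is optimal up to logarithms. Keep only the first coordinate, and take $f(x)=4R^{-1}\sin(Nx/R)$ with $R=N^{\beta/(1+\beta)}$. These rates depend on $N$, but they satisfy \textbf{(H$_\beta$)} uniformly. Now \eqref{corrector} holds everywhere with $\mathcal E=0$, so
\[
F(NX^N_T)=(c_*+o(1))NTR^{-2}+O_{\P}(\sqrt{NT}).
\]
If $T\gg R^4/N=N^{(3\beta-1)/(1+\beta)}$, then $X^N_T\ge cTR^{-2}\gg R^2/N$ with probability tending to one, while $Y^N_T$ is symmetric.
\end{remark}

\subsection{Proof of Theorem \ref{sharp}(ii)}

Let $\varphi$ be given by \eqref{glue} with $s_k(x):=N_k^{-1/2}(1-\cos2\pi N_kx)$. These functions are uniformly $\frac12$-H\"older. Take $\cJ=\{1,-1\}$ and $\lambda_{\pm1}=1\pm\varphi/2$, so that $b=\varphi$ and $a=2$. We write $N=N_k$.

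By \eqref{zone}, $\varphi$ vanishes at all points of $N^{-1}\Z$ in $[-\rho_k,\rho_k]$. Until it leaves this interval, $X^N$ is a symmetric simple random walk with total jump rate $2N$. Since $\rho_k\gg N^{-1/2}$, we get $\sqrt NX^N_1\Rightarrow\mathcal N(0,2)$.

For the diffusion, let $F(x):=x+(2\pi)^{-2}N^{-3/2}(1-\cos2\pi Nx)$. Then $F'=1+O(N^{-1/2})$. On $[-\rho_k,\rho_k]$ we have $|\varphi-s_k|\lesssim\rho_{k+1}^{1/2}=N^{-2/3}$, and therefore
\[
\varphi F'+N^{-1}F''=N^{-1/2}+O(N^{-2/3}).
\]
By It\^o's formula, up to the exit time from this interval,
\[
\sqrt NF(Y^N_t)=t+\sqrt2\,W_t+o_{\P}(1)\qquad\text{uniformly in }t\le1,
\]
where $W$ is a Brownian motion. Hence the exit time exceeds $1$ with probability tending to one, and $\sqrt NY^N_1\Rightarrow\mathcal N(1,2)$.\hfill$\square$

\appendix
\section{Proof of Lemma \ref{sizes}}\label{app}

Write $\cC=\cC_{s,t}$ and $m=m_{s,t}$. We use repeatedly that $|\zeta|\sqrt u\lesssim L$, that $|\zeta|\lesssim L^{-3}$, and that $\eta\sqrt u\le L^{-6}$.

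\paragraph{Gaussian kernels.} Let $v$ be either $u$ or $1+u$. Let $\Sigma\asymp v\mathbb I$ be a symmetric matrix with $|\Sigma-\cC|\lesssim\eta u+(v-u)$. Completing the square gives
\begin{equation}\label{square}
e^{\zeta\cdot z-\zeta\cdot\cC\zeta/2}g_\Sigma(z)=e^{\zeta\cdot(\Sigma-\cC)\zeta/2}g_\Sigma(z-\Sigma\zeta).
\end{equation}
Here $|\zeta\cdot(\Sigma-\cC)\zeta|\lesssim1$, $|(\Sigma-\cC)\zeta|\lesssim\sqrt v$ and $|\cC\zeta|\lesssim L\sqrt v$. Moreover $|\nabla^jg_\Sigma(z)|\lesssim v^{-j/2}(1+|z|/\sqrt v)^jg_\Sigma(z)$. Hence, for $j\le3$ and $\varrho\in\{0,\beta\}$,
\begin{equation}\label{gauss}
e^{\zeta\cdot z-\zeta\cdot\cC\zeta/2}|z|^\varrho\,|\nabla^jg_\Sigma(z+h)|\lesssim L^{j+\varrho}v^{(\varrho-j)/2}\cdot v^{-d/2}e^{-c|z-\cC\zeta|^2/v}.
\end{equation}
This holds for $h=0$, and also for bounded $h$ if $v\ge1$. The right-hand side does not depend on $\Sigma$ or $h$, which may therefore depend on $x$ and $y$. It follows that the corresponding kernel has size $CL^{j+\varrho}v^{(\varrho-j)/2}$.

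This proves (a) for $\Gamma$ and $\tilde G$, and (b) and (c) by the mean value theorem. It also proves (g), because \eqref{small} and \eqref{scales} give $|\delta a(s,x)-\delta a(s,y-m)|\lesssim\eta\min(1,|z|^\beta)$.

For $u\le1$, the Gaussian parts of (d) and the bound (f) follow by estimating each term separately. For $u\ge1$, we move $\Sigma$ linearly from $\cC^y_{s,t}$, or from $\cC$, to $\cC+\mathbb I$. We also move $h$ from $0$ to $([y]-y)-([x]-x)$. The derivative of $g_\Sigma$ in $\Sigma$ is $\frac12\nabla^2g_\Sigma$, and $\Sigma$ changes by $O(\eta u+1)=O(\sqrt u)$. So \eqref{gauss} gives the size $CL^2u^{-1/2}$ for the difference of the kernels, and $CL^3u^{-1}$ for the difference of their gradients.

\paragraph{The lattice kernel.} We need the following form of the classical local limit theorem (compare \cite[Chapter 2]{LL}). Let $u\ge1$. Let $\pi$ be the law of $\sum_\ell\ell P_\ell$, where the $P_\ell$ are independent Poisson variables with means $\Lambda_\ell\asymp u$. Let $\bar m$ and $\Sigma$ be its mean and covariance. Then, for $n\in\Z^d$,
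\begin{multline}\label{poisson}
|\pi(n)-g_\Sigma(n-\bar m)|+\sqrt u\,\big|\pi(n-\ell)-\pi(n)+\ell\cdot\nabla g_\Sigma(n-\bar m)\big|\\
\lesssim u^{-(d+1)/2}\big(1+|n-\bar m|/\sqrt u\big)^{-d-1}.
\end{multline}
To check this, let $\phi(\xi):=\exp\sum_\ell\Lambda_\ell(e^{i\xi\cdot\ell}-1-i\xi\cdot\ell)$ be the centered characteristic function. Since $\cJ$ generates $\Z^d$, we have $|\phi(\xi)|\le e^{-cu|\xi|^2}$ on $2\pi Q$. On that cube, a third order Taylor expansion of the exponent gives
\[
\big|\nabla^j\big(\phi(\xi)-e^{-\xi\cdot\Sigma\xi/2}\big)\big|\lesssim u^{(j-1)/2}e^{-cu|\xi|^2},\qquad0\le j\le d+1 .
\]
We insert this bound in the Fourier inversion formula after integrating by parts $0$ or $d+1$ times. There are no boundary terms, by periodicity, and the Gaussian integral outside the cube is exponentially small. This gives the first bound in \eqref{poisson}. The second follows in the same way after multiplying $\phi$ by $e^{i\xi\cdot\ell}-1=i\xi\cdot\ell+O(|\xi|^2)$.

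Now let $n=[y]-[x]$. Replacing $z$ by $n-m$ in the tilt changes it by a bounded factor, so we may make this replacement. With $\Lambda_\ell=\int_s^t\bar\lambda_\ell$, the tilted kernels $\Pi$ and $D^x_\ell\Pi$ are then
\begin{equation}\label{tilted}
k_\zeta\,\pi_\zeta(n)\qquad\text{and}\qquad k_\zeta\big(e^{\zeta\cdot\ell}\pi_\zeta(n-\ell)-\pi_\zeta(n)\big).
\end{equation}
Here $\pi_\zeta$ is the law associated with the means $\Lambda_\ell e^{\zeta\cdot\ell}$, and
\[
k_\zeta=\exp\sum_\ell\Lambda_\ell\big(e^{\zeta\cdot\ell}-1-\zeta\cdot\ell-\tfrac12(\zeta\cdot\ell)^2\big)=1+O(L^3/r).
\]
For $u\le1$, both kernels in \eqref{tilted} have size $C$, which is enough for (a), (d) and (e). For $u\ge1$, (a) follows from \eqref{poisson}.

Still for $u\ge1$, put $\hat g(n):=e^{|\zeta|^2/2}g_{\cC+\mathbb I}(n-m-(\cC+\mathbb I)\zeta)$. By \eqref{square}, the tilted kernels $\Gamma$ and $\ell\cdot\Gamma'$ are
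\begin{equation}\label{tiltedG}
\hat g(n)\qquad\text{and}\qquad(\zeta\cdot\ell)\,\hat g(n)-\ell\cdot\nabla\hat g(n).
\end{equation}
The law $\pi_\zeta$ has mean $m+\cC\zeta+O(L^2)$ and covariance $\cC+O(L\sqrt u)$. We apply \eqref{poisson} to $\pi_\zeta$, and then interpolate linearly between the means and covariances of the two Gaussians. Since $1/r\le u^{-1/2}$, this shows that
\begin{itemize}
\item $k_\zeta\pi_\zeta(n)-\hat g(n)$ has size $CL^3u^{-1/2}$, which proves (d);
\item $k_\zeta(\pi_\zeta(n-\ell)-\pi_\zeta(n))+\ell\cdot\nabla\hat g(n)$ has size $CL^3u^{-1}$.
\end{itemize}
Finally, $e^{\zeta\cdot\ell}-1=\zeta\cdot\ell+O(L^2/u)$ and $|\zeta|\lesssim Lu^{-1/2}$. Hence $k_\zeta(e^{\zeta\cdot\ell}-1)\pi_\zeta(n-\ell)-(\zeta\cdot\ell)\hat g(n)$ has size $CL^4u^{-1}$. Comparing \eqref{tilted} with \eqref{tiltedG} gives (e).\hfill$\square$

\end{document}
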